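\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Rigidity of triangulations of the plane]{A short proof of the rigidity of uniformly nondegenerate triangulations of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai and Wu showed that uniformly nondegenerate Delaunay triangulations of the plane are rigid under Luo's discrete conformal change. We give a short, self-contained proof, which also removes the Delaunay hypotheses. It consists of an inequality for the angles of one triangle, the length--area method, and one summation by parts.
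\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Every injective holomorphic map from $\mathbb C$ to $\mathbb C$ is a similarity. This paper gives an elementary proof of the corresponding fact for geodesic triangulations, with conformality understood in the sense of Luo \cite{Luo04}.

Let $T=(V,E,F)$ be a triangulation of a surface $|T|$, with vertices $V$, edges $E$ and faces $F$. A \emph{PL metric} $l$ assigns a positive length to each edge, subject to the strict triangle inequalities on each face.

\begin{definition}[\cite{Luo04}]
A PL metric $l'$ is discretely conformal to $l$, with conformal factor $u\in\mathbb R^V$, if
$$
l'_{ij}=e^{(u_i+u_j)/2}\,l_{ij}\qquad\text{for all }ij\in E.
$$
We then write $l'=u*l$.
\end{definition}

We call a PL metric
\begin{enumerate}[label=(\alph*)]
\item \emph{uniformly nondegenerate} if the angles of its triangles have a positive lower bound,
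\item \emph{Delaunay} if the two angles facing any interior edge add up to at most $\pi$, and
\item \emph{uniformly Delaunay} if the supremum of these sums is less than $\pi$.
\end{enumerate}
A \emph{geodesic embedding} is a topological embedding $\phi:|T|\to\mathbb C$ that takes edges to straight segments. The lengths of these segments form its \emph{induced} PL metric. A \emph{geodesic homeomorphism} is a geodesic embedding onto $\mathbb C$. We prove the following.

\begin{theorem}\label{main}
Let $\phi:|T|\to\mathbb C$ be a geodesic homeomorphism and $\phi':|T|\to\mathbb C$ a geodesic embedding, inducing PL metrics $l$ and $l'$. If $l$ and $l'$ are uniformly nondegenerate and $l'=u*l$, then $u$ is constant.
\end{theorem}

The main theorem of Dai--Wu \cite{DW23} is the special case in which $l$ is also uniformly Delaunay and $l'$ is also Delaunay. Before it, the regular hexagonal triangulation had been treated by Wu--Gu--Sun \cite{WGS15}, Luo--Sun--Wu \cite{LSW22} and Dai--Ge--Ma \cite{DGM22}, and general triangulations by Wu \cite{Wu22} and Dai \cite{Dai22} under stronger angle conditions. Dai and Wu adapt He's method for disk patterns \cite{He99}. They bound $u$ using maximum principles, hyperbolic discrete conformality and a discrete Schwarz lemma. They then deform $l$ by a flow and apply a Liouville theorem for recurrent networks.

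More recently, Luo--Luo--Rao \cite[Corollary 1.4]{LLR26} obtained rigidity for two Delaunay triangulations of the plane with no angle bounds. Their argument rests on Pogorelov's rigidity theorem for general convex bodies, the Pogorelov map, and the Tabor--Tabor extension theorem. Neither their result nor Theorem \ref{main} contains the other. Liu--Luo--Luo--Rao \cite{LLLR26} derived the linear Liouville theorem for all Delaunay triangulations of the plane from a theorem of Adel'son-Vel'skii. The proof below uses none of these results or tools. Beyond trigonometry and calculus, it needs only basic plane topology.

Let $f:\mathbb C\to\mathbb C$ be the map that sends $\phi(i)$ to $\phi'(i)$ for each $i\in V$ and is affine on each triangle of $\phi$. After translating $\phi'$ we have $f(0)=0$. Write $D_R=\{z\in\mathbb C:|z|<R\}$. We reduce Theorem \ref{main} to two propositions, both stated under its hypotheses.

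\begin{prop}\label{alternative}
There is a constant $H>0$ such that, for each $R>0$,
$$
f(D_R)\subseteq D_{HR}\qquad\text{or}\qquad D_R\subseteq f(D_{HR}).
$$
\end{prop}

\begin{prop}\label{growth to rigidity}
If $\liminf_{R\to\infty}R^{-2}\Area(f(D_R))<\infty$, then $u$ is constant.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
One of the inclusions in Proposition \ref{alternative} holds for arbitrarily large $R$. If it is the first, apply Proposition \ref{growth to rigidity}. If it is the second, then $f$ is onto, so $\phi'$ is a geodesic homeomorphism, and $f^{-1}(D_R)\subseteq D_{HR}$ for these $R$. Now apply Proposition \ref{growth to rigidity} with $(\phi',\phi,-u,f^{-1})$ in place of $(\phi,\phi',u,f)$.
\end{proof}

Proposition \ref{alternative} is an instance of the classical length--area method for quasiconformal maps; see \cite{LV73}. The quasiconformality of $f$ is also used in \cite{DW23}.

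For Proposition \ref{growth to rigidity}, we test the equality of the angle sums of $l$ and $l'$ against a small power of $e^u$. This works directly on the nonlinear equation and needs no bound on $u$. The positivity behind it is Rivin's concavity of the volume of an ideal tetrahedron \cite{Riv94}, which is dual to the convexity that gives rigidity for finite triangulations \cite{Luo04,BPS15}. The cutoff argument is the one used for $L^p$ Liouville theorems by Yau \cite{Yau76} and Karp \cite{Kar82}, and on graphs by Hua--Jost \cite{HJ14}. We prove what we need of these ideas.

\subsection{Notations and conventions}
The hypotheses of Theorem \ref{main} are in force throughout. Fix $\epsilon\in(0,\pi/4]$ such that all angles of $l$ and $l'$ are at least $\epsilon$. We write $X\lesssim Y$ if $X\le CY$ for a constant $C>0$ depending only on $\epsilon$.

A face $\tau\in F$ is mapped by $\phi$ and $\phi'$ onto Euclidean triangles $\Delta_\tau$ and $\Delta'_\tau$. A bounded set meets only finitely many $\Delta_\tau$. Let $d_\tau$ be the diameter of $\Delta_\tau$, let $L_\tau$ be the Lipschitz constant of $f$ on $\Delta_\tau$, and let $J_\tau=\Area(\Delta'_\tau)/\Area(\Delta_\tau)$. For a vertex $i$ of $\tau$, written $i\in\tau$, put
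$$
a^\tau_i=(\text{angle of $\Delta_\tau$ at $\phi(i)$})-(\text{angle of $\Delta'_\tau$ at $\phi'(i)$}),
\qquad a_\tau=\max_{i\in\tau}|a^\tau_i|.
$$
The map $f$ is continuous and injective, hence open by invariance of domain. So the angles around each vertex add up to $2\pi$ in both metrics, and
\begin{equation}\label{flat}
\sum_{\tau\ni i}a^\tau_i=0\qquad\text{for all }i\in V.
\end{equation}

\section{Discrete conformal changes of one triangle}
In this section we fix a face $\tau$ with vertices $1,2,3$, and $(i,j,k)$ denotes a permutation of $(1,2,3)$. The main point is Lemma \ref{monotone}.

\subsection{Estimates on nondegenerate triangles}
\begin{lemma}\label{shape}
We have $d_\tau^2\lesssim\Area(\Delta_\tau)$, $L_\tau^2\lesssim J_\tau$, and $e^{2u_i}\lesssim J_\tau$.
\end{lemma}
\begin{proof}
Let $d,d'$ be the diameters of $\Delta_\tau,\Delta'_\tau$. By the law of sines the sides of $\Delta_\tau$ have lengths in $[d\sin\epsilon,d]$, so its area lies in $[\frac12d^2\sin^2\epsilon,\frac12d^2]$. The same holds for $\Delta'_\tau$ with $d'$. Hence $(d'/d)^2\lesssim J_\tau$. The inscribed disk of $\Delta_\tau$ has radius at least $2\Area(\Delta_\tau)/(3d)\gtrsim d$, and its image has diameter at most $d'$. Hence $L_\tau\lesssim d'/d$. Finally,
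\[
e^{u_i}=\frac{l'_{ij}}{l_{ij}}\cdot\frac{l'_{ik}}{l_{ik}}\cdot\frac{l_{jk}}{l'_{jk}}\lesssim\frac{d'}{d}.\qedhere
\]
\end{proof}

\subsection{A monotonicity inequality}
Set
$$
\kappa=\cot\epsilon\ge1,\qquad \delta=\frac1{12\pi\kappa^3},\qquad w_i=e^{\delta u_i/2},\qquad w_\tau=\max_{i\in\tau}w_i.
$$

\begin{lemma}\label{monotone}
We have
$$
w_\tau a_\tau^2\lesssim\sum_{i\in\tau}a^\tau_iw_i.
$$
Moreover, if $a_\tau=0$, then $u_1=u_2=u_3$.
\end{lemma}
\begin{proof}
Let $\theta_i,\theta'_i$ be the angles of $\Delta_\tau,\Delta'_\tau$ at $i$, and abbreviate $a_i=a^\tau_i=\theta_i-\theta'_i$. Then $a_1+a_2+a_3=0$. Since $l'_{jk}/l_{jk}=e^{(u_1+u_2+u_3)/2}e^{-u_i/2}$, the law of sines gives a number $b$, independent of $i$, such that
$$
\frac{u_i}2=b+x_i,\qquad\text{where}\quad
x_i=\ln\frac{\sin\theta_i}{\sin\theta'_i}=a_i\int_0^1\cot(\theta'_i+ta_i)\,dt.
$$
This proves the last assertion.

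For each $t\in[0,1]$, the numbers $\theta'_i+ta_i$ are at least $\epsilon$ and add up to $\pi$. Their cotangents $c_i$ therefore satisfy
$$
|c_i|\le\kappa,\qquad c_j+c_k>0,\qquad c_1c_2+c_2c_3+c_3c_1=1.
$$
Together with $a_j+a_k=-a_i$, the last relation gives
$$
(c_j+c_k)(c_1a_1^2+c_2a_2^2+c_3a_3^2)=(c_ja_j-c_ka_k)^2+a_i^2.
$$
Choosing $i$ with $|a_i|=a_\tau$, we get $c_1a_1^2+c_2a_2^2+c_3a_3^2\ge a_\tau^2/(2\kappa)$. Integration in $t$ yields
$$
\sum_ia_ix_i\ge\frac{a_\tau^2}{2\kappa},\qquad |x_i|\le\kappa a_\tau.
$$
As $a_\tau\le\pi$, we have $|\delta x_i|\le1$, and so $|e^{\delta x_i}-1-\delta x_i|\le\delta^2x_i^2$. Using $\sum_i a_i=0$ again,
$$
\sum_ia_ie^{\delta x_i}\ge\frac{\delta a_\tau^2}{2\kappa}-3\pi\delta^2\kappa^2a_\tau^2=\frac{\delta}{4\kappa}\,a_\tau^2.
$$
Multiply by $e^{\delta b}$, and note that $w_i=e^{\delta b}e^{\delta x_i}$ and $e^{\delta b}\ge w_\tau/e$.
\end{proof}

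\section{Proof of the main theorem}
We prove Proposition \ref{alternative} in Section \ref{sec:alternative}. Section \ref{sec:caccioppoli} sums Lemma \ref{monotone} over the faces, and Section \ref{sec:constant} deduces Proposition \ref{growth to rigidity}.

\subsection{Proof of the growth alternative}\label{sec:alternative}
\begin{proof}[Proof of Proposition \ref{alternative}]
By Lemma \ref{shape} there is $K\ge1$ with $L_\tau^2\le KJ_\tau$ for all $\tau$. Let $H=e^{9\pi^2K}$, and suppose that both inclusions fail for some $R$.

For $R<r<HR$, the bounded open set $f(D_r)$ contains $0$ and a point outside $D_{2R}$, but it does not contain all of $D_R$. So its boundary, which lies in the curve $f(\partial D_r)$, meets both $D_R$ and $\mathbb C\setminus D_{2R}$. The part of this curve in $D_{2R}$ therefore has length at least $R$.

Let $g=L_\tau$ on $f^{-1}(D_{2R})\cap\operatorname{int}(\Delta_\tau)$ for each $\tau$, and $g=0$ elsewhere. The circle $\partial D_r$ meets the edges in finitely many points, so
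$$
R^2\le\Big(\int_{\partial D_r}g\,ds\Big)^2\le2\pi r\int_{\partial D_r}g^2\,ds.
$$
Divide by $2\pi r$ and integrate over $R<r<HR$. This gives
$$
\frac{R^2}{2\pi}\ln H\le\int_{\mathbb C}g^2\le K\sum_\tau\Area(\Delta'_\tau\cap D_{2R})\le4\pi KR^2.
$$
Thus $\ln H\le8\pi^2K$, contrary to the choice of $H$.
\end{proof}

\subsection{A discrete Caccioppoli inequality}\label{sec:caccioppoli}
Define the \emph{energy} of a face by $\mathcal E_\tau=w_\tau a_\tau^2$. For $\eta:V\to[0,1]$, let
$$
\eta_\tau=\max_{i\in\tau}\eta_i,\qquad \omega_\tau=\max_{i,j\in\tau}|\eta_i-\eta_j|.
$$

\begin{lemma}\label{caccioppoli}
If $\eta$ has finite support, then
$$
\Big(\sum_\tau\eta_\tau^2\mathcal E_\tau\Big)^2\lesssim
\Big(\sum_{\tau:\,\omega_\tau>0}\eta_\tau^2\mathcal E_\tau\Big)\Big(\sum_\tau w_\tau\omega_\tau^2\Big).
$$
\end{lemma}
\begin{proof}
Multiplying \eqref{flat} by $w_i\eta_i^2$ and summing over $i$ gives $\sum_\tau\sum_{i\in\tau}a^\tau_iw_i\eta_i^2=0$. So by Lemma \ref{monotone},
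$$
\sum_\tau\eta_\tau^2\mathcal E_\tau
\lesssim\sum_\tau\sum_{i\in\tau}a^\tau_iw_i\,\eta_\tau^2
=\sum_\tau\sum_{i\in\tau}a^\tau_iw_i\,(\eta_\tau^2-\eta_i^2)
\le6\sum_\tau w_\tau a_\tau\eta_\tau\omega_\tau.
$$
Now apply the Cauchy--Schwarz inequality to the terms with $\omega_\tau>0$.
\end{proof}

\begin{rmk}
The smooth model is a holomorphic embedding $f$, for which $u=\ln|f'|$ is harmonic. With $w=e^{\delta u/2}$, integration by parts gives
$$
\int\eta^2w|\nabla u|^2=-\frac4\delta\int\eta w\,\nabla\eta\cdot\nabla u.
$$
The weight satisfies $w\le1+|f'|^2$, so its integral is controlled by area even if $u$ is unbounded. The same bound is used next.
\end{rmk}

\subsection{Proof that the conformal factor is constant}\label{sec:constant}
\begin{proof}[Proof of Proposition \ref{growth to rigidity}]
For $R>0$, take the cutoff
$$
\eta_i=\min\big\{1,\ \max\{0,\ 2-4|\phi(i)|/R\}\big\}.
$$
It equals $1$ when $\phi(i)\in D_{R/4}$ and $0$ when $\phi(i)\notin D_{R/2}$. We claim that
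\begin{equation}\label{cutoff}
R^2\omega_\tau^2\lesssim\Area(\Delta_\tau\cap D_R)\qquad\text{for all }\tau\in F.
\end{equation}
We may assume $\omega_\tau>0$, so that $\Delta_\tau$ has a vertex in $D_{R/2}$. Let $\rho=\min\{d_\tau,R/2\}$. Then $\omega_\tau\le\min\{4d_\tau/R,1\}\le4\rho/R$. Shrinking $\Delta_\tau$ toward that vertex by the factor $\rho/d_\tau$ produces a triangle inside $\Delta_\tau\cap D_R$, and its area is $\gtrsim\rho^2$ by Lemma \ref{shape}. This proves \eqref{cutoff}.

Since $w_i\le1+e^{2u_i}$, Lemma \ref{shape} gives $w_\tau\lesssim1+J_\tau$. Hence
$$
\sum_\tau w_\tau\omega_\tau^2\lesssim\frac1{R^2}\sum_\tau(1+J_\tau)\Area(\Delta_\tau\cap D_R)=\pi+\frac{\Area(f(D_R))}{R^2}.
$$
By hypothesis, the right side is bounded along a sequence $R_n\to\infty$. For the cutoff with $R=R_n$, let $S_n$ be the finite sum $\sum_\tau\eta_\tau^2\mathcal E_\tau$, and let $F_n=\{\tau:\omega_\tau>0\}$. By Lemma \ref{caccioppoli} there is a constant $B$, independent of $n$, such that
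$$
S_n^2\le BS_n\qquad\text{and}\qquad S_n^2\le B\sum_{\tau\in F_n}\mathcal E_\tau.
$$
On any fixed face the cutoff is identically $1$ for large $n$. So the first inequality gives $\sum_\tau\mathcal E_\tau\le B<\infty$. Also, any fixed face lies outside $F_n$ for large $n$. So the second inequality bounds $S_n^2$ by tails of a convergent series, and $S_n\to0$.

For each face, $\mathcal E_\tau\le S_n$ when $n$ is large. Therefore $a_\tau=0$, and Lemma \ref{monotone} shows that $u$ takes one value on the vertices of $\tau$. As $|T|$ is connected, $u$ is constant.
\end{proof}

\begin{thebibliography}{LLLR26}

\bibitem[BPS15]{BPS15}
A.~I. Bobenko, U.~Pinkall, and B.~A. Springborn.
\newblock Discrete conformal maps and ideal hyperbolic polyhedra.
\newblock {\em Geom. Topol.}, 19(4):2155--2215, 2015.

\bibitem[Dai22]{Dai22}
S.~Dai.
\newblock A remark on the rigidity of Delaunay triangulated plane.
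\newblock arXiv:2208.04304, 2022.

\bibitem[DGM22]{DGM22}
S.~Dai, H.~Ge, and S.~Ma.
\newblock Rigidity of the hexagonal Delaunay triangulated plane.
\newblock {\em Peking Math. J.}, 5(1):1--20, 2022.

\bibitem[DW23]{DW23}
S.~Dai and T.~Wu.
\newblock Rigidity of the Delaunay triangulations of the plane.
\newblock arXiv:2305.02609, 2023.

\bibitem[He99]{He99}
Z.-X. He.
\newblock Rigidity of infinite disk patterns.
\newblock {\em Ann. of Math.}, 149(1):1--33, 1999.

\bibitem[HJ14]{HJ14}
B.~Hua and J.~Jost.
\newblock $L^q$ harmonic functions on graphs.
\newblock {\em Israel J. Math.}, 202:475--490, 2014.

\bibitem[Kar82]{Kar82}
L.~Karp.
\newblock Subharmonic functions on real and complex manifolds.
\newblock {\em Math. Z.}, 179:535--554, 1982.

\bibitem[LLLR26]{LLLR26}
K.~Liu, F.~Luo, Y.~Luo, and Z.~Rao.
\newblock The Liouville property for geometric graphs in the plane.
\newblock arXiv:2610.39242, 2026.

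\bibitem[LLR26]{LLR26}
F.~Luo, Y.~Luo, and Z.~Rao.
\newblock A rigidity theorem for convex sets in hyperbolic 3-space.
\newblock arXiv:2602.23558, 2026.

\bibitem[LSW22]{LSW22}
F.~Luo, J.~Sun, and T.~Wu.
\newblock Discrete conformal geometry of polyhedral surfaces and its convergence.
\newblock {\em Geom. Topol.}, 26(3):937--987, 2022.

\bibitem[Luo04]{Luo04}
F.~Luo.
\newblock Combinatorial Yamabe flow on surfaces.
\newblock {\em Commun. Contemp. Math.}, 6(5):765--780, 2004.

\bibitem[LV73]{LV73}
O.~Lehto and K.~I. Virtanen.
\newblock {\em Quasiconformal mappings in the plane}.
\newblock Springer, second edition, 1973.

\bibitem[Riv94]{Riv94}
I.~Rivin.
\newblock Euclidean structures on simplicial surfaces and hyperbolic volume.
\newblock {\em Ann. of Math.}, 139(3):553--580, 1994.

\bibitem[WGS15]{WGS15}
T.~Wu, X.~Gu, and J.~Sun.
\newblock Rigidity of infinite hexagonal triangulation of the plane.
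\newblock {\em Trans. Amer. Math. Soc.}, 367(9):6539--6555, 2015.

\bibitem[Wu22]{Wu22}
T.~Wu.
\newblock Rigidity of acute triangulations of the plane.
\newblock arXiv:2208.00580, 2022.

\bibitem[Yau76]{Yau76}
S.-T. Yau.
\newblock Some function-theoretic properties of complete Riemannian manifold and their applications to geometry.
\newblock {\em Indiana Univ. Math. J.}, 25(7):659--670, 1976.

\end{thebibliography}

\end{document}
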